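\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\bI}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\depth}{depth}
\newcommand{\Universal}{\texttt{Universal}}
\newcommand{\UniversalLB}{\texttt{Universal-LB}}
\newcommand{\Runtime}{\texttt{Runtime}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A Short Proof of Tight Adaptive Bounds for Convex Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The planar convex hull algorithm of Eppstein, Goodrich, Illickan, and To becomes
faster when nearby points arrive in sorted order. Van der Hoog, Rotenberg, and
Rutschmann showed that it is universally optimal: for every point set and every
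cover by disjoint triangles, no algorithm is asymptotically faster on the inputs
that are sorted within each triangle. They also showed that the optimal running
time is at least the range partition entropy bound of each such input. Their proof
counts ordered normalized downdrafts and constructs an injection by a diagram chase.

We give a short, self-contained proof of both statements. We label each point by a
node of the recursion tree. The sequence of labels of an input is nearly determined
by its output, and also by its sequence of triangles. A comparison with a uniformly
random permutation then bounds the probability that any one output is correct. The
same proof applies to randomized algorithms.
\end{abstract}

\section{Introduction}

An \emph{adaptive} analysis measures running time by features of the input other
than its size. Sorting is cheaper when the input consists of few
runs~\cite{MW}. A planar convex hull is cheaper to construct when it has few
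vertices~\cite{KS}, when most points can be discarded in large groups~\cite{ABC}, or
when the points are already sorted~\cite{Andrew}. To prove that an algorithm makes
full use of such a feature, one needs a lower bound for each class of inputs that
share it.

\subparagraph{Convex hulls of presorted inputs.}
Eppstein, Goodrich, Illickan, and To~\cite{EGIT} add one step to the algorithm of
Kirkpatrick, McQueen, and Seidel~\cite{KS}: a recursive call that receives a sorted
list finishes it off with a linear scan. They bound the running time by
$O(n(1+H(I)))$, where $H(I)$ is the \emph{range partition entropy} of the input $I$.
Van der Hoog, Rotenberg, and Rutschmann~\cite{HRR} supply the matching lower bound.
They fix a point set and disjoint triangles that cover it, and consider all orderings
that are sorted within each triangle. Their main theorem states that the algorithm
is optimal on every such class.

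\subparagraph{Earlier lower bounds.}
For unrestricted orderings of a fixed point set, Afshani, Barbay, and
Chan~\cite{ABC} prove optimality of~\cite{KS} by an adversary argument for
multilinear decision trees. For planar maxima they also give a counting proof based
on witnesses~\cite[Appendix~A]{ABC}. Van der Hoog, Rotenberg, and
Rutschmann~\cite{HRR25} give a counting proof for convex hulls that allows arbitrary
tests, provided that the algorithm certifies each interior point. They encode an
input by an \emph{ordered downdraft}, a map between points with an order on each
fiber.

The proof in~\cite{HRR}, which is the only one we know for presorted inputs, adapts
this encoding to the triangles. It subdivides the triangles, permutes a partial order
to agree with the way each is sorted, and normalizes the downdrafts. It then shows
that the encoding is injective by chasing a commuting diagram.

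\subparagraph{Contribution.}
We prove the main theorem of~\cite{HRR} without these constructions. The
simplification comes from not trying to reconstruct the input. We label each point
by the last call that recurses on a list containing it, and consider only the
sequence of labels, which we call the \emph{trace}. Let $D$ be the sum of the depths
of the labels, which governs the running time. The proof has three steps.
\begin{enumerate}
\item The trace of a uniformly random ordering carries at least $D-O(n)$ bits,
      because list sizes halve with each level.
\item Listing the depths in a trace takes only $D/4+O(n)$ bits.
\item Given the depths, the trace can be recovered with $O(n)$ further bits from
      \emph{either} a correct output \emph{or} the sequence of triangles.
\end{enumerate}
Sorting within triangles does not change the sequence of triangles. So we may pay
for the depths once to pass from a random ordering to a presorted one, and once more
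to pass to its output. This leaves a lower bound of $D/2-O(n)$.

\subparagraph{Ideas from earlier work.}
The model, and the idea of following one corner of each witness triangle in order of
depth and height, are from~\cite{HRR25}. That a region stays active in only $O(1)$
calls per level underlies the upper bounds in~\cite{ABC,EGIT} and the analysis of
quicksort in~\cite{HRR}. Section~\ref{sec:entropy} follows the plan
that~\cite{HRR} carries out for Pareto fronts, and supplies the geometry for convex
hulls. What is new is the use of traces and the comparison with an unconstrained
random ordering.

\section{Entropy, Optimality and the Main Theorem}

Throughout, $P$ is a set of $n\ge3$ points in the plane, no three collinear and no
two sharing a coordinate. Its convex hull is $\CH(P)$. An \emph{input} is an array
$I$ that stores $P$ in some order. A list is \emph{sorted} if it is increasing or
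decreasing in $x$ or in $y$. Logarithms are base two.

\subparagraph{Model of computation.}
As in~\cite{HRR25,HRR}, an \emph{output} consists of two lists of indices into $I$.
The \emph{hull list} gives the vertices of $\CH(P)$ clockwise, starting from the
leftmost. The \emph{witness list} has an entry for each index $i$. If $I[i]$ is not
a hull vertex, this entry names three points whose triangle has $I[i]$ in its
interior. Algorithms are comparison-based, with arbitrary binary tests. We use only
that an algorithm needs at least $n$ steps, and that its runs of at most $t$ steps
produce at most $2^t$ different outputs.

\subparagraph{Entropy.}
We recall the measure of~\cite{EGIT}, in the form used in~\cite{HRR}.

\begin{definition}
A \emph{respectful partition} of $I$ divides $I$ into subsequences $I_j$ and encloses
each $I_j$ in a triangle $\Delta_j$. For every $j$, either
$\Delta_j\subseteq\CH(P)$, or $I_j$ is sorted and $\Delta_j$ is disjoint from all
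the other triangles. The \emph{range partition entropy} $H(I)$ is the minimum of
$\sum_j\frac{|I_j|}{n}\log\frac{n}{|I_j|}$ over all respectful partitions.
\end{definition}

\subparagraph{Universal optimality.}
Let $R$ be a set of disjoint triangles that cover $P$. The \emph{universe}
$\bI_{P,R}$ consists of the inputs $I$ for which the subsequence $I\cap r$ is sorted
for every $r\in R$. Put
\[
\Universal(\cA,(P,R))=\max_{I\in\bI_{P,R}}\Runtime(\cA,I),
\qquad
\UniversalLB(P,R)=\min_{\cA'}\Universal(\cA',(P,R)).
\]
The algorithm $\cA'$ may be designed for $(P,R)$, and needs to be correct only on
$\bI_{P,R}$. We prove the following result, which is Theorem~3 of~\cite{HRR}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $\cA$ be the convex hull algorithm of~\cite{EGIT}. There is a constant $c$ such
that, for every point set $P$ and every set $R$ of disjoint triangles covering $P$:
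\begin{enumerate}
\item[(i)] $\Universal(\cA,(P,R))\le c\cdot\UniversalLB(P,R)$, and
\item[(ii)] $n(1+H(I))\le c\cdot\UniversalLB(P,R)$ for every $I\in\bI_{P,R}$.
\end{enumerate}
\end{restatable}

We prove (i) in Section~\ref{sec:hull} and (ii) in Section~\ref{sec:entropy}.

\section{Convex Hull}\label{sec:hull}

\subsection{The Algorithm and Its Running Time}

The algorithm $\cA$ finds the leftmost and rightmost points of $P$, which we call
\emph{extreme}. It runs Algorithm~\ref{alg:hull} on the points on or above the line
through them, and treats the lower hull symmetrically. All lists retain the input
order.

\begin{algorithm}[h]
\caption{UpperHull$(S)$, after~\cite{EGIT,KS}.}\label{alg:hull}
\begin{algorithmic}[1]
\REQUIRE $S$ is a single upper hull vertex, or consists of all points of $P$ on or
above the line through two upper hull vertices $a$ and $b$, with $a$ left of $b$.
\IF{$S$ is sorted}
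  \STATE compute $\CH(S)$ and witnesses for its interior points, and \textbf{return}
\ENDIF
\STATE divide $S$ at the median $x$-coordinate into halves $S_\ell$ and $S_r$
\STATE $a'b'\gets$ the upper hull edge with $a'\in S_\ell$ and $b'\in S_r$
       \hfill(the \emph{bridge})
\STATE $S_1\gets$ the points of $S$ on or above the line $aa'$
       \hfill($S_1=\{a\}$ if $a'=a$)
\STATE $S_2\gets$ the points of $S$ on or above the line $b'b$
       \hfill($S_2=\{b\}$ if $b'=b$)
\STATE give each point of $S-S_1-S_2$ a witness from the corners of the quadrangle
       $aa'b'b$
\STATE UpperHull$(S_1)$; UpperHull$(S_2)$
\end{algorithmic}
\end{algorithm}

We call $ab$ the \emph{chord} of the call. By convexity, $S$ lies in the vertical
slab between $a$ and $b$, and the vertices of $\CH(S)$ are the consecutive upper hull
vertices from $a$ to $b$. In particular, $S_1\subseteq S_\ell$ and
$S_2\subseteq S_r$, so these sets are disjoint and have size at most
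$\lceil|S|/2\rceil$.

A call takes $O(|S|)$ time apart from recursion. Medians~\cite{BFPRT},
bridges~\cite{KS}, and hulls of sorted lists~\cite{Andrew} can all be found in linear
time. For the witnesses in line~2, merging $S$ with the two monotone chains of
$\CH(S)$ places each interior point between two hull edges, and three of their
endpoints form a witness.

A call \emph{splits} if its list is not sorted. Let $D^+(I)$ and $D^-(I)$ be the sums
of $|S|$ over the splitting calls for the upper and lower hull on input $I$, and let
$D(I)=D^+(I)+D^-(I)$.

\begin{lemma}\label{lem:time}
For every input $I$, we have $\Runtime(\cA,I)\in O(n+D(I))$.
\end{lemma}
\begin{proof}
The two initial calls cost $O(n)$. Every other call is a child of a splitting call,
and the two children together have at most as many points as their parent.
\end{proof}

\subsection{Traces}

Fix a universe and an input $I_0\in\bI_{P,R}$, and write $D^+=D^+(I_0)$. We use the
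execution on $I_0$ to label the points of $P$ once and for all.

The \emph{nodes} are the splitting calls for the upper hull, with the initial call at
depth $1$, together with an artificial root at depth $0$. Let $S_v$ be the set of
points of the call $v$, and let $S_v=P$ for the root. Each set is contained in that
of its parent, and sets of equal depth are disjoint. A node of depth $d\ge1$
satisfies $3\le|S_v|\le\lceil n/2^{d-1}\rceil$. Since $\lceil z\rceil\le 2z$ for
$z\ge1$, every node satisfies
\begin{equation}\label{eq:size}
|S_v|\le 4n/2^{\depth(v)}.
\end{equation}
For $p\in P$, let $u(p)$ be the deepest node whose set contains $p$. Then
$\sum_{p\in P}\depth(u(p))=D^+$.

\begin{definition}
The \emph{trace} of an arbitrary ordering $I$ of $P$ is
$\tau(I)=(u(I[1]),\dots,u(I[n]))$. The depths of these $n$ nodes form its
\emph{depth vector}.
\end{definition}

Every depth vector consists of $n$ non-negative integers with sum $D^+$. Let $B$ be
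the number of such integer vectors. Each contributes $2^{-D^+/4}$ to the expansion of
$\bigl(\sum_{d\ge0}2^{-d/4}\bigr)^n\le7^n$, so
\begin{equation}\label{eq:depths}
B\le 7^n\,2^{D^+/4}.
\end{equation}

The next two lemmas say that, once the depths are known, either the triangles or the
output leave only a constant number of choices per position.

\begin{lemma}\label{lem:region}
Each triangle $r\in R$ meets $S_v$ for at most six nodes $v$ of any given depth.
\end{lemma}
\begin{proof}
This is clear at depth $0$. Let $v$ be any other node with $S_v\cap r\ne\emptyset$.
The list of $v$ is not sorted, whereas every subsequence of $I_0\cap r$ is. Hence
$S_v\not\subseteq r$. So one of the three halfplanes that define $r$ contains some
but not all points of $S_v$, and therefore some but not all vertices of $\CH(S_v)$.
These vertices are consecutive on $\CH(P)$. Thus some edge of $\CH(P)$ has both
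endpoints in $S_v$ and exactly one in the halfplane.

For each halfplane, a convex polygon has at most two edges with exactly one endpoint
in it. This gives at most six edges for $r$, and each belongs to at most one set
$S_v$ of a given depth.
\end{proof}

\begin{lemma}\label{lem:output}
Fix an output $O$. The orderings of $P$ for which $O$ is correct have at most $3^nB$
different traces.
\end{lemma}
\begin{proof}
Let $O$ be correct for $I$. Consider an index $i$ for which $v=u(I[i])$ is not the
root. If $I[i]$ is not a hull vertex, let $f(i)$ be the index of a corner of its
witness triangle that is highest above the chord of $v$. This corner is strictly
higher above the chord than $I[i]$, so it lies in $S_v$. Hence the step from $i$ to
$f(i)$ either moves to a proper descendant of $v$, or stays at $v$ and increases the
height above its chord.

The sequence $i,f(i),f(f(i)),\dots$ therefore never repeats, and all its points lie
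in $S_v$. It ends at an index in the hull list, possibly $i$ itself. The position of
that index in the hull list identifies a point $h\in P$, and $v$ is the only node of
its depth with $h\in S_v$.

So $\tau(I)$ is determined by $O$, the depth vector, and one choice among three
corners for each index. (The entries of depth $0$ are the root.)
\end{proof}

\subsection{The Counting Argument}

Let $\pi$ be a uniformly random ordering of $P$. For each $r\in R$, rearrange the
points of $P\cap r$ by increasing $x$-coordinate within the positions that they
occupy in $\pi$. The result is a random input $J\in\bI_{P,R}$.

\begin{theorem}\label{thm:count}
For every output $O$, we have $\Pr[O\text{ is correct for }J]\le2^{14n-D^+/2}$.
\end{theorem}
\begin{proof}
We first observe that no single trace is likely for $\pi$. An ordering with trace
$(v_1,\dots,v_n)$ has a point of $S_{v_i}$ in position $i$. By~\eqref{eq:size} and
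$n!\ge(n/e)^n$, every trace $\sigma$ satisfies
\begin{equation}\label{eq:rare}
\Pr[\tau(\pi)=\sigma]\le\frac{(4n)^n\,2^{-D^+}}{n!}\le(4e)^n\,2^{-D^+}.
\end{equation}

Next, we show that sorting has a fair chance of preserving the trace. Conditioned on
$J$, the ordering $\pi$ is uniform among those that have, in each position, a point
of the same triangle as $J$ has. By Lemma~\ref{lem:region}, these orderings have at
most $6^nB$ traces: choose the depth vector, and then one of six nodes for each
position. These traces are equally likely, because each arises from exactly
$\prod_{r,v}|\{p\in P\cap r: u(p)=v\}|!$ of the orderings. One of them is $\tau(J)$.
Hence, for every value of $J$,
\begin{equation}\label{eq:same}
\Pr[\tau(\pi)=\tau(J)\mid J]\ge\frac{1}{6^nB}.
\end{equation}

If $O$ is correct for $J$ and $\tau(\pi)=\tau(J)$, then $\tau(\pi)$ is one of the at
most $3^nB$ traces from Lemma~\ref{lem:output}. So~\eqref{eq:same}
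and~\eqref{eq:rare} give
\[
\frac{\Pr[O\text{ is correct for }J]}{6^nB}
\le\Pr[O\text{ is correct for }J\text{ and }\tau(\pi)=\tau(J)]
\le3^nB\cdot(4e)^n\,2^{-D^+}.
\]
The theorem follows from~\eqref{eq:depths}, since $6\cdot3\cdot4e\cdot7^2<2^{14}$.
\end{proof}

\mainthm*

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Let $t=\UniversalLB(P,R)$, so that $t\ge n$. An algorithm attaining $t$ produces at
most $2^t$ outputs on $\bI_{P,R}$, and one of them is always correct for $J$. By
Theorem~\ref{thm:count} and a union bound, $1\le2^{t+14n-D^+/2}$. Thus
$D^+(I_0)\le2t+28n\le30t$. Exchanging above and below gives $D^-(I_0)\le30t$. As
$I_0$ was arbitrary,
\begin{equation}\label{eq:lb}
n+D(I)\le61\cdot\UniversalLB(P,R)\qquad\text{for every }I\in\bI_{P,R}.
\end{equation}
Together with Lemma~\ref{lem:time}, this proves (i).
\end{proof}

\subsection{Extensions}

The remarks in this subsection are not needed for Theorem~\ref{thm:main}.

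\subparagraph{Randomized algorithms.}
Suppose that a randomized algorithm, run on $J$, gives a correct output within $t$
steps with probability at least $1/2$. Then the same holds for some fixed choice of
its random bits, and the union bound gives $1/2\le2^{t+14n-D^+/2}$. So
$t\in\Omega(n+D(I))$ for every $I\in\bI_{P,R}$. The lower bound thus survives
randomization, bounded error, and the promise that every triangle is sorted by
increasing $x$-coordinate.

\subparagraph{Pareto fronts.}
The argument also proves the optimality of the Pareto front algorithm
of~\cite{EGIT}, which is Theorem~2\,(i) of~\cite{HRR}. There, the regions are
axis-aligned rectangles and a witness is a dominating point. Each call receives the
points of $P$ in an upper-right quadrant, and list sizes halve, so~\eqref{eq:size}
holds. Sets of equal depth have disjoint $x$-ranges and disjoint $y$-ranges. An
axis-parallel line therefore separates at most one of them, which gives
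Lemma~\ref{lem:region}. A point that dominates a member of $S_v$ lies in $S_v$, so
following witnesses up to the front gives Lemma~\ref{lem:output}. The counting is
unchanged.

\subparagraph{Other notions of sortedness.}
Lemma~\ref{lem:region} uses that a subsequence of a sorted list is sorted. After
proving its main theorem, \cite[Section~4.4]{HRR} discusses a variant in which
``sorted'' means forming a simple polygonal curve. That property does not pass to
subsequences, and we make no claim about this variant.

\section{Bounding the Entropy}\label{sec:entropy}

It remains to compare $H(I)$ with $D(I)$. We do so by turning the recursion into a
respectful partition.

\begin{lemma}\label{lem:entropy}
For every input $I$, we have $nH(I)\le4n+2D(I)$.
\end{lemma}
\begin{proof}
Consider all calls for both hulls, with the two initial calls at depth $1$. Read
``beyond the chord'' as strictly above its line for the upper hull, and strictly
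below it for the lower hull. Each non-extreme point is \emph{owned} by the deepest
call that contains it beyond the chord. We form the following parts, omitting empty
ones.
\begin{itemize}
\item The points owned by a splitting call lie in its quadrangle $aa'b'b$. Cut the
quadrangle into at most two triangles, and form one part for each. These triangles
lie in $\CH(P)$.

\item The points owned by a non-splitting call form one sorted part. They lie in the
triangle bounded by the chord $ab$ and the lines through the first and last hull
edges between $a$ and $b$. Move the base $ab$ slightly towards the apex, without
losing an owned point. The resulting \emph{cap} lies beyond the chord and inside its
vertical slab.

\item The two extreme points form one part, enclosed in a thin triangle inside
$\CH(P)$.
\end{itemize}

Two caps of the same hull lie in disjoint slabs. The caps of the two hulls lie
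strictly on opposite sides of the line through the extreme points, so all caps also
avoid the last triangle if it is thin enough. Finally, each corner of a quadrangle is
extreme or is owned by the splitting call that first found it as a bridge endpoint.
All points of $P$ beyond the chord of a non-splitting call are owned by that call. So
no corner lies beyond that chord, and its cap avoids every quadrangle. Hence the
partition is respectful.

Let $k_j$ be the depth of the call that owns the part $I_j$, with $k_j=0$ for the
extreme points. At most $2^{k+1}$ parts have $k_j=k$, so $\sum_j4^{-(k_j+1)}\le1$. A
point owned at depth $k$ lies in $k-1$ splitting calls above its owner, so
$\sum_j|I_j|\,k_j\le n+D(I)$. Gibbs' inequality states that
$\sum_j\alpha_j\log\frac1{\alpha_j}\le\sum_j\alpha_j\log\frac1{\beta_j}$ for positive
numbers with $\sum_j\beta_j\le\sum_j\alpha_j=1$. With $\alpha_j=|I_j|/n$ and
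$\beta_j=4^{-(k_j+1)}$, it yields
\[
nH(I)\le\sum_j|I_j|\log\frac{n}{|I_j|}\le\sum_j|I_j|\,(2k_j+2)\le4n+2D(I).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
For $I\in\bI_{P,R}$, Lemma~\ref{lem:entropy} and~\eqref{eq:lb} give
\[
n(1+H(I))\le5\,(n+D(I))\le305\cdot\UniversalLB(P,R).\qedhere
\]
\end{proof}

\end{document}
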